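\documentclass[twocolumn,tighten]{aastex63}
\usepackage{amsmath,amssymb}
\shorttitle{Exact parameter estimation from the shadow}

\begin{document}
\title{Exact Black Hole Parameter Estimation from the Circles Enclosing Its Shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Event Horizon Telescope images of M87* and Sgr A* have made the shadow a tool for measuring black holes. The widely used area and oblateness method gives two parameters numerically, once the model and all other parameters are supplied. How much can the shadow give when none of these is known? We answer this for a distant off-axis observer, using the radii of the smallest circles that enclose the shadow and are centered at given points of its symmetry axis. For a Kerr--Newman black hole, five such radii give the mass, spin, charge, and inclination in closed form. Among the Kerr--Newman and the rotating Bardeen, Hayward, and nonsingular black holes, we prove that the shadow determines both the model and all four parameters. Almost any six of the circles that touch the shadow twice suffice, and for nonextremal black holes so does any arc of the boundary. For arbitrary analytic mass functions obeying one inequality, which all these models satisfy, we find exactly when two shadows coincide. The product $M^2a\sin\theta_O$ is then fixed by the shadow independently of the model, and near a nonextremal black hole it is the only constraint on the mass, spin, and inclination.
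\end{abstract}

\section{Introduction}\label{sec1}
A black hole in front of a bright background leaves a dark region on the observer's sky, whose edge is set by the unstable photon orbits. This shadow was calculated by \citet{Synge} for the Schwarzschild black hole, by \citet{Bardeen73} for the Kerr black hole, and later for charged and regular black holes \citep[e.g.,][]{deVries,Tsukamoto18}. Since the Event Horizon Telescope (EHT) resolved M87* and Sgr A* \citep{EHT19,EHT22}, the inverse problem of recovering a black hole from its shadow has received growing attention.

\citet{HiokiMaeda} estimated the Kerr spin and inclination from one reference circle and the distortion from it. Other observables followed \citep{Tsukamoto14,Abdujabbarov,Tsupko,Wei,Afrin}. \citet{KG} asked whether a simple technique can estimate parameters in arbitrary models, and proposed the area $A$, circumference $C$, and oblateness $D$. From numerical contours of $A$ and $D$ they obtained the spin and charge of Kerr--Newman, rotating Bardeen, and rotating nonsingular black holes, for a known mass and an equatorial observer. They noted two limitations: the method gives at most two parameters, and different models reproduce the same observables.

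Several exact uniqueness results are known. \citet{Mars} excluded continuous degeneracies of Kerr--Newman shadows for off-axis observers, leaving discrete ones open. \citet{HM} estimated the dimensionless Kerr--Newman parameters numerically and gave an analytic uniqueness argument. That argument compares curves at equal dimensionless photon orbit radii on a fixed screen, as \citet{Hioki26} points out. The closest result to ours is the theorem of \citet{Hioki26}: if the screen scale in units of the mass is known, any arc of a nonextremal Kerr shadow boundary, in unknown position and orientation, determines the spin and inclination. Its proof uses the implicit polynomial of \citet{GL}, and a numerical estimator for arcs was given by \citet{HMH}. In the opposite direction, there are non-Kerr metrics that cast exactly the Kerr shadow \citep{Lima,Hsiao}.

Our aim is to remove both limitations noted by \citet{KG} and to settle their question for a broad class of mass functions. We describe the shadow by a family of enclosing circles, in terms of which the Kerr--Newman shadow is a cubic polynomial. This gives a closed-form inversion for four parameters. It also extends uniqueness from an arc to unknown mass, unknown charge, and an unknown model among four families, one of which has a transcendental mass function. All the results are derived analytically.

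In Sect.~\ref{sec2} we obtain the properties of the shadow that we need. Section~\ref{sec3} introduces the observables and classifies the black holes that share a shadow. Section~\ref{sec4} treats the four families, and Sect.~\ref{sec5} collects the results and their limitations. We set $G=c=1$.

\section{Black Hole Shadow}\label{sec2}
We consider the same metrics as \citet{KG}, namely \citep{GG,BambiModesto}
\begin{align}
ds^2={}&-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
&+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,\label{metric}
\end{align}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rm(r)$. The observer is far away, at inclination $\theta_O$. We take $a>0$ and $0<\theta_O\le\pi/2$, since $\theta_O$ and $\pi-\theta_O$ give the same shadow and $a\sin\theta_O=0$ gives a disk. We write
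\begin{equation}
u=r^2,\qquad s=a\sin\theta_O,\qquad \chi=a^2\cos^2\theta_O,
\end{equation}
and denote $u$-derivatives by subscripts. We call a black hole \emph{admissible} if
\begin{enumerate}
\item[(a)] $\Delta$ has a largest zero $r_+>0$, and $m$ is a real-analytic function of $1/r$ on the closed interval $[0,1/r_+]$, with $m(\infty)=M>0$;
\item[(b)] $\Delta_{uuu}<0$ for $r\ge r_+$.
\end{enumerate}
It is extremal if $\Delta_u=0$ at $u_+=r_+^2$. Every black hole of the four families in Sect.~\ref{sec4} will be shown to be admissible.

The null geodesic equations separate \citep{Carter}. A photon with the usual impact parameters $\xi$ and $\eta$ has the radial potential
\begin{equation}
\mathcal R=(r^2+a^2-a\xi)^2-\Delta\left[\eta+(\xi-a)^2\right]
\end{equation}
and the celestial coordinates \citep{Bardeen73}
\begin{equation}
\alpha=-\frac{\xi}{\sin\theta_O},\qquad \beta^2=\eta+\chi-\xi^2\cot^2\theta_O .
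\end{equation}
Eliminating $\xi$ and $\eta$ gives
\begin{gather}
\mathcal R=(u+P)^2-K\Delta,\label{pot}\\
P=a^2+s\alpha,\qquad K=(\alpha+s)^2+\beta^2 .\nonumber
\end{gather}
The shadow $S$ consists of the rays that do not return to infinity when traced backward, that is, of the points $(\alpha,\beta)$ for which $\mathcal R\ge0$ at all $r>r_+$.

By (a), $\Delta_u\to1$ and $\Delta_{uu}\to0$ at infinity, so (b) gives $\Delta_{uu}>0$. As $\Delta_u(u_+)\ge0$, we have $0<\Delta_u<1$ outside the horizon. The function
\begin{equation}
W=\Delta_u^2-2\Delta\Delta_{uu}
\end{equation}
is also positive there, because $W(u_+)\ge0$ and $W_u=-2\Delta\Delta_{uuu}>0$. The spherical photon orbits, $\mathcal R=\mathcal R_u=0$, have
\begin{gather}
P_c=\frac{2\Delta}{\Delta_u}-u,\qquad K_c=\frac{4\Delta}{\Delta_u^2},\label{PK}\\
\frac{dP_c}{du}=\frac{W}{\Delta_u^2}>0,\qquad \frac{dK_c}{du}=\frac{4W}{\Delta_u^3}>0 .\label{dPK}
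\end{gather}
Both $P_c$ and $K_c$ tend to infinity with $u$. At the horizon $P_c\to-u_+$, while $K_c\to0$ in the nonextremal case and $K_c\to2/\Delta_{uu}$ in the extremal case. Hence $K_c=\kappa(P_c)$, where $\kappa$ is increasing on $[-u_+,\infty)$ and analytic in the interior.

In the shadow, $u+P$ is positive for all $u>u_+$. Indeed, it cannot vanish if $K>0$, and $P=\chi$ if $K=0$. The shadow is therefore given by
\begin{equation}
P\ge\max_{u\ge u_+}\left(\sqrt{K\Delta}-u\right).
\end{equation}
The $u$-derivative of the bracket is $\sqrt{K/K_c}-1$. The maximum thus equals $\kappa^{-1}(K)$ if $K>\kappa(-u_+)$, and $-u_+$ otherwise. Consequently
\begin{gather}
S=\{\alpha\ge\alpha_h,\ \beta^2\le f(\alpha)\},\label{S}\\
f(\alpha)=\kappa(a^2+s\alpha)-(\alpha+s)^2,\nonumber
\end{gather}
where $\alpha_h=-(u_++a^2)/s<-s$. Equation~(\ref{dPK}) yields
\begin{align}
f'&=4s/\Delta_u-2(\alpha+s),\label{f1}\\
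f''&=-2-4s^2\Delta_{uu}/W<-2,\label{f2}\\
f'''&=-4s^3\Delta_u^4\Delta_{uuu}/W^3>0,\label{f3}
\end{align}
with $u$ determined by $P_c(u)=a^2+s\alpha$.

Since $f$ is concave and $f(-s)=\kappa(\chi)>0$, the shadow is a convex body lying over an interval $[\alpha_l,\alpha_r]$. For a nonextremal black hole $f(\alpha_h)<0$. Both endpoints are then simple zeros of $f$, and the boundary is a regular closed analytic curve. For an extremal black hole $f'\to+\infty$ at $\alpha_h$, and the boundary may contain a vertical segment at $\alpha_l=\alpha_h$. In either case $f$ has its maximum at an interior point $\alpha_t$.

\section{Characterization of the Shadow via Enclosing Circles}\label{sec3}
An image does not come with the axes $\alpha$ and $\beta$, so we need observables that depend only on the shadow as a plane figure. For a point $x$ on the symmetry axis, let
\begin{equation}
\rho(x)=\max_{(\alpha,\beta)\in S}\sqrt{(\alpha-x)^2+\beta^2}\label{rho}
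\end{equation}
be the radius of the smallest circle about $x$ that encloses the shadow. This definition involves no derivative of the boundary and applies to any shape.

By Eq.~(\ref{S}), $\rho^2$ is the maximum of $(\alpha-x)^2+f(\alpha)$ on $[\alpha_l,\alpha_r]$. This function of $\alpha$ is strictly concave by Eq.~(\ref{f2}), and its derivative is $2(\nu-x)$, where
\begin{equation}
\nu(\alpha)=\alpha+\tfrac12f'(\alpha)=\frac{2s}{\Delta_u}-s .\label{nu}
\end{equation}
Let $I$ be the open interval of values of $\nu$ on $(\alpha_l,\alpha_r)$. For $x\in I$ the circle touches the shadow at exactly two points, and we call it \emph{bitangent}. For $x\notin I$ it touches at a single point on the axis. Thus $I$ can be read from the image.

The axis can be read from the image too. Because $\nu(\alpha_t)=\alpha_t$, the circle about $\alpha_t$ touches $S$ only at the two ends of its vertical diameter. This diameter is therefore the unique longest chord of $S$, and its perpendicular bisector is the $\alpha$-axis. In particular, the oblateness of every admissible shadow obeys $D<1$. To orient the axis, consider $f(\alpha_t+\delta)-f(\alpha_t-\delta)$. It vanishes with its first derivative at $\delta=0$, and it is strictly convex for $\delta>0$ by Eq.~(\ref{f3}). It is thus positive at $\delta=\alpha_t-\alpha_l$, which gives
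\begin{equation}
\alpha_r-\alpha_t>\alpha_t-\alpha_l .\label{orient}
\end{equation}
Hence $\alpha$ increases toward the side on which the shadow extends farther from its longest chord. Only the origin on the axis remains unknown.

To calculate $\rho$ on $I$, we introduce
\begin{align}
\mu&=1-\Delta_u=m/r+m',\label{mu}\\
\ell&=a^2+u\Delta_u-\Delta=rm-r^2m'.\label{ell}
\end{align}
Outside the horizon $\mu<1$ and $\mu_u<0$, with $\mu\to0$ at infinity. We may therefore regard $\ell$ as a function of $\mu$. This is a Legendre transformation, whose inverse is
\begin{equation}
r^2=-\frac{d\ell}{d\mu},\qquad 2rm=\ell+\mu r^2 .\label{legendre}
\end{equation}
At a contact point we have $x+s=2s/\Delta_u$, $x-s=2s\mu/\Delta_u$, and $s\alpha=P_c-a^2$. Equation~(\ref{PK}) then gives
\begin{align}
\rho^2&=K_c-2(x+s)\alpha+x^2-s^2\nonumber\\
&=\frac{4\left[(u+a^2)\Delta_u-\Delta+s^2\mu\right]}{\Delta_u^2}
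=\frac{4(\ell-\chi\mu)}{(1-\mu)^2}.\label{rho2}
\end{align}

From now on we measure $x$ from an arbitrary origin on the oriented axis. We let $x_*$ be the position of the point $\alpha=s$, and put
\begin{equation}
X=x-x_*=\frac{2s\mu}{1-\mu},\quad w=\frac1\mu,\quad \Lambda(w)=w^2\ell .
\end{equation}
Equation~(\ref{rho2}) becomes
\begin{gather}
\rho^2=X^2F(1/X),\label{master}\\
F(y)=\frac{\Lambda(w)-\chi w}{s^2},\qquad w=1+2sy .\label{F}
\end{gather}
The function $\Lambda$ depends on the mass function alone. The spin and inclination enter $F$ only through the explicit factors $s$ and $\chi$.

By (a), $\mu=M/r+\dots$ and $\ell/r=M+\dots$ are analytic in $1/r$. Hence $\Lambda$ has a convergent Laurent series at large $w$, with leading term $M^2w^3$. Letting $r$ increase to infinity continues $\rho^2$ analytically from $I$ leftward as far as $x_*$, where it has a simple pole:
\begin{equation}
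\rho^2=\frac{8M^2s}{x-x_*}+O(1).\label{pole}
\end{equation}

We can now compare two admissible black holes, each with its own inclination, marking the second by tildes.

\medskip\noindent\textbf{Result 1.} \emph{The following are equivalent: (i) the shadows are congruent; (ii) for some superposition of the oriented axes, $\rho=\tilde\rho$ on a nonempty open subinterval of $I\cap\tilde I$; (iii) $F=\tilde F$ at large $y$. If both black holes are nonextremal, these hold whenever the boundaries contain congruent arcs of positive length.}\medskip

Condition (i) implies (ii), because the oriented axis, $I$, and $\rho$ are determined by the figure. If (ii) holds, we continue both sides to the left. Neither can diverge while the other is finite, so $x_*=\tilde x_*$, and (iii) follows.

Suppose that (iii) holds, and superpose $x_*$ and $\tilde x_*$. The continued function $\rho^2$ is the stationary value of $(\alpha-x)^2+f(\alpha)$ over $\alpha>\alpha_h$. It therefore determines $f$ through
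\begin{equation}
\alpha=x-\frac12\frac{d\rho^2}{dx},\qquad f=\rho^2-(\alpha-x)^2 .
\end{equation}
Thus $f=\tilde f$ at large $\alpha$, and by analyticity wherever both are defined. If their domains are equal, then $S=\tilde S$. If $f$, say, has the shorter domain, then $f'$ is finite at $\alpha_h$. The first black hole is then nonextremal, and $\tilde f(\alpha_h)=f(\alpha_h)<0$. By concavity $\tilde f$ is negative farther left, so again $S=\tilde S$. The last statement of Result 1 holds because two regular closed analytic curves that share an arc coincide.

Equations~(\ref{F}) and (\ref{pole}) now tell us what the shadow measures when no model is assumed.

\medskip\noindent\textbf{Result 2.} \emph{All admissible black holes with a given shadow have the same value of}
\begin{equation}
M^2a\sin\theta_O=\tfrac18\,\mathrm{Res}_{x=x_*}\,\rho^2 .\label{invariant}
\end{equation}
\emph{For each $(a,\theta_O)$, at most one admissible mass function casts that shadow. If a nonextremal black hole casts it, then exactly one does for every sufficiently close pair $(\tilde a,\tilde\theta_O)$.}\medskip

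The first statement is Eq.~(\ref{pole}). For the second, Eq.~(\ref{F}) gives
\begin{equation}
\ell(\mu)=\chi\mu+s^2\mu^2F\!\left(\frac{1-\mu}{2s\mu}\right),\label{reconstruct}
\end{equation}
and Eq.~(\ref{legendre}) reconstructs $m(r)$. For the third, we show in Appendix~\ref{appA} that the same formulas with nearby $(\tilde s,\tilde\chi)$ produce an admissible black hole.

Near a nonextremal black hole, the triples $(M,a,\theta_O)$ compatible with its shadow therefore fill exactly the surface (\ref{invariant}). A simple global example is $\tilde m=M\sqrt{1-\chi/r^2}$ with spin $\tilde a=s$, seen from the equatorial plane. Its potential (\ref{pot}) is that of the Kerr black hole $(M,a,\theta_O)$ with $u$ replaced by $u-\chi$, so the two shadows agree. This example uses a radial shift of the kind studied by \citet{Lima}. The degeneracies with $\tilde s\ne s$ also change the mass.

\section{Application to Various Black Hole Spacetimes}\label{sec4}
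We next show that the degeneracy disappears for the models in common use. The mass, the inclination, and the position and orientation of the image are all unknown throughout. If the distance $d$ is unknown too, the radii are measured as angles. As each family is closed under rescaling, the same results then give $M/d$, $\theta_O$, and the spin and charge in units of $M$.

\subsection{Kerr--Newman Black Hole}\label{secKN}
Here $m=M-Q^2/2r$ with $a^2+Q^2\le M^2$. The black hole is admissible, since $\Delta_{uuu}=-3M/4r^5$. We find $\mu=M/r$ and $\ell=Mr-Q^2$, so $F$ is a cubic:
\begin{align}
F(y)&=\frac{w\,(M^2w^2-Q^2w-\chi)}{s^2}\label{cubic}\\
&=b_0y^3+b_1y^2+b_2y+b_3 ,\nonumber
\end{align}
with
\begin{align}
b_0&=8M^2s,& b_2&=(6M^2-4Q^2-2\chi)/s,\nonumber\\
b_1&=12M^2-4Q^2,& b_3&=(M^2-Q^2-\chi)/s^2 .\label{b}
\end{align}
By Eq.~(\ref{master}), the bitangent circles obey
\begin{equation}
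X\rho^2=b_0+b_1X+b_2X^2+b_3X^3 .\label{KNcircles}
\end{equation}

Take any five distinct centers $x_i\in I$, with radii $\rho_i$, and set $\omega_i=\prod_{j\ne i}(x_i-x_j)^{-1}$. The sum with weights $\omega_i$ is a fourth divided difference, so it annihilates cubics. Applied to Eq.~(\ref{KNcircles}), it gives
\begin{equation}
x_*=\frac{\sum_i\omega_ix_i\rho_i^2}{\sum_i\omega_i\rho_i^2}.\label{xstar}
\end{equation}
The denominator equals $b_0\sum_i\omega_i/X_i=b_0/\prod_iX_i$, which is positive. With $x_*$ known, the $b_j$ are the coefficients of the Lagrange polynomial through the points $(X_i,X_i\rho_i^2)$.

It remains to find $s$. The quadratic factor in Eq.~(\ref{cubic}) has real roots with product $-\chi/M^2\le0$. Hence $w=0$ is always the \emph{middle} root of the cubic. If $y_1\le y_2\le y_3$ are the roots of $F$, counted with multiplicity, it follows that
\begin{align}
s&=-\frac{1}{2y_2},& M^2&=\frac{b_0}{8s},\nonumber\\
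Q^2&=3M^2-\frac{b_1}{4},& \chi&=M^2-Q^2-s^2b_3,\nonumber\\
a&=\sqrt{s^2+\chi},& \sin\theta_O&=s/a .\label{inverse}
\end{align}

\medskip\noindent\textbf{Result 3.} \emph{Any five bitangent circles of a Kerr--Newman shadow determine $(M,a,Q^2,\theta_O)$ uniquely, through Eqs.~(\ref{KNcircles})--(\ref{inverse}). This includes extremal black holes and equatorial observers.}\medskip

For distant observers there are thus no discrete degeneracies. The five radii match the five unknowns, which are the four parameters and the position $x_*$.

As a check, take $M=a=1$, $Q=0$, and $\theta_O=\pi/2$, so that $\rho^2=(X+2)^3/X$. The orbit $r=3$ gives a circle of radius $3\sqrt3$ about $\alpha=2$. The orbit $r=4$ gives one of radius $16/3$ about $\alpha=5/3$, so $\alpha_r=7$. These are the known top and right edges of the extremal shadow \citep{Bardeen73}.

\subsubsection{Kerr Black Hole}
In the variable $w$, the mean of the three roots is $Q^2/3M^2$ and the middle root is zero. The charge therefore vanishes exactly when the roots are equally spaced, that is, when
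\begin{equation}
2b_1^3-9b_0b_1b_2+27b_0^2b_3=0 .
\end{equation}
This is a test of the Kerr metric that needs no mass, distance, or inclination. When it holds, no cubic has to be solved:
\begin{equation}
M^2=\frac{b_1}{12},\qquad s=\frac{3b_0}{2b_1},\qquad \chi=M^2-s^2b_3 .
\end{equation}

\subsection{Rotating Regular Black Holes}\label{secReg}
The regular models have mass functions of the form
\begin{equation}
m(r)=Mh(z),\qquad z=g/r,\qquad h(0)=1,\label{onescale}
\end{equation}
with a fixed profile $h$ and a charge parameter $g>0$. We first treat an arbitrary profile.

For any admissible black hole, let $N$ be the degree of $F$ as an algebraic function of $y$, with $N=\infty$ if $F$ is transcendental. By Result 1, $N$ is a property of the shadow. In Eq.~(\ref{F}), $y$ is a fractional linear function of $\mu$, and $F=(\ell-\chi\mu)/(s\mu)^2$. Therefore $N$ is the degree of the field $\mathbb F=\mathbb C(\mu,\ell)$ over $\mathbb C(\mu)$. If $N$ is finite, differentiating the minimal polynomial of $\ell$ shows that $d\ell/d\mu\in\mathbb F$. Equation~(\ref{legendre}) then gives
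\begin{equation}
r^2\in\mathbb F,\qquad rm\in\mathbb F .\label{field}
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{In any family (\ref{onescale}) with $N>1$, two admissible black holes with congruent shadows have the same $(M,a,g,\theta_O)$.}\medskip

To see this, note that $\mu=(M/r)(h-zh')$ and $\ell=Mr(h+zh')$. Hence
\begin{gather}
v\equiv\frac{Mw}{g}=\frac{1}{z(h-zh')},\qquad \Lambda(w)=\frac{g^3}{M}\Lambda_h(v),\nonumber\\
\Lambda_h(v)=v^3\left(h^2-z^2h'^2\right),\label{Lh}
\end{gather}
where $\Lambda_h$ depends only on the profile. At large $v$, the derivative $U=d^4\Lambda_h/dv^4$ is a convergent series in the powers $v^{-n}$ with $n\ge5$. Since $N>1$, $\Lambda_h$ is not rational. Thus $U$ is neither zero nor a multiple of a single power $(v-v_0)^{-n}$.

Four differentiations of Eq.~(\ref{F}) give
\begin{equation}
\frac{d^4F}{dy^4}=\frac{16s^2M^3}{g}\,U(v),\qquad v=\frac Mg(1+2sy).
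\end{equation}
For two members of the family, $\tilde v=\gamma v+\delta$ with constants $\gamma>0$ and $\delta$. The equality $F=\tilde F$ then requires
\begin{equation}
U(\gamma v+\delta)=c_0\,U(v)
\end{equation}
for a constant $c_0>0$. If $\gamma\ne1$, we expand $U=\sum_nU_n(v-v_0)^{-n}$ with $v_0=\delta/(1-\gamma)$. Then $U_n(\gamma^{-n}-c_0)=0$ for all $n$, which leaves at most one power and is excluded. So $\gamma=1$, and the leading term gives $c_0=1$. A nonzero function that decays at infinity is not periodic, so $\delta=0$.

We have shown that $\tilde v=v$ for all $y$, that is, $\tilde M/\tilde g=M/g$ and $\tilde s=s$. Equation~(\ref{invariant}) gives $\tilde M=M$, and hence $\tilde g=g$. Finally, Eq.~(\ref{F}) gives $\tilde\chi=\chi$, which proves Result 4.

For each model it remains to check admissibility and to find $N$. Condition (a) is evident whenever a horizon exists. For (b), repeated use of $d/du=(2r)^{-1}d/dr$ gives
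\begin{equation}
-\frac{4r^5}{M}\Delta_{uuu}=(1-\vartheta)(1+\vartheta)(3+\vartheta)h\equiv\mathcal G,\label{G}
\end{equation}
where $\vartheta=z\,d/dz$. By Eq.~(\ref{ell}), $\ell\ge a^2>0$ at the horizon, so
\begin{equation}
h+zh'>0\quad\text{at } r=r_+ .\label{hor}
\end{equation}
An upper bound on $z$ obtained from this holds throughout the exterior.

\subsubsection{Rotating Bardeen Black Hole}
Here $h=(1+z^2)^{-3/2}$ \citep{Bardeen68,BambiModesto}. Equation~(\ref{hor}) gives $z^2<1/2$, so
\begin{equation}
\mathcal G=\frac{3\left[1+12z^2(1-2z^2)\right]}{(1+z^2)^{9/2}}>0 .
\end{equation}
Both $\ell$ and $\mu$ are rational in $\zeta=(r^2+g^2)^{-1/2}$, with
\begin{equation}
\mu=M\zeta\left(1+2g^2\zeta^2-3g^4\zeta^4\right).\label{muB}
\end{equation}
Thus $N$ is finite. The field $\mathbb F$ contains $\zeta^2$ by Eq.~(\ref{field}), and then $\zeta$ by Eq.~(\ref{muB}). Hence $\mathbb F=\mathbb C(\zeta)$ and $N=5$.

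\subsubsection{Rotating Hayward Black Hole}
Here $h=(1+z^3)^{-1}$ \citep{Hayward,BambiModesto}. Equation~(\ref{hor}) gives $z^3<1/2$, so
\begin{equation}
\mathcal G=\frac{3\left[1+5z^3(4-7z^3)\right]}{(1+z^3)^4}>0 .
\end{equation}
Both $\ell$ and $\mu$ are rational in $r$, with
\begin{equation}
\mu=\frac{Mr^2(r^3+4g^3)}{(r^3+g^3)^2}.
\end{equation}
By Eq.~(\ref{field}), $\mathbb F$ contains $r^2$ and $r^4/(r^3+g^3)$, and therefore $r^3$ and $r$. Hence $\mathbb F=\mathbb C(r)$, and $N=6$ is the degree of $\mu(r)$.

\subsubsection{Rotating Nonsingular Black Hole}
Here $h=e^{-z}$, and $g$ is usually written $k$ \citep{Ghosh}. Equation~(\ref{hor}) gives $z<1$, so
\begin{equation}
\mathcal G=\left[3(1-z)(1+2z)+z^3\right]e^{-z}>0 .
\end{equation}
If $N$ were finite, Eq.~(\ref{field}) would make $r$ and $\mu$ algebraically dependent. But $\mu=M(r+k)r^{-2}e^{-k/r}$ has an essential singularity at $r=0$. Hence $N=\infty$.

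\subsection{Comparison of the Black Hole Models}
The Kerr--Newman, Bardeen, Hayward, and nonsingular black holes have $N=1$, $5$, $6$, and $\infty$, respectively, for all values of their parameters. No two of these families therefore share a shadow. Together with Results 1, 3, and 4, this proves the first two statements below.

\medskip\noindent\textbf{Result 5.} \emph{Among these four families, the shadow determines the model, mass, spin, magnitude of the charge, and inclination. Among their nonextremal members, any arc of the boundary does so. For each shadow and almost every $(x_1,\dots,x_6)\in I^6$, the six bitangent circles with these centers on the oriented axis also do so.}\medskip

The last statement follows from a dimension count of the kind used by \citet{Sontag} for analytic models. Fix the true shadow and one competing family. A competitor is specified by a point $p\in\mathbb R^5$, consisting of $M$, $s$, $\chi$, $x_*$, and either $Q^2$ or $g$. Let $H(p,x)$ be the difference between its expression (\ref{master}) and the true $\rho^2(x)$. This is analytic on an open set containing all pairs for which $x$ is a bitangent center of both shadows.

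If $p$ has the wrong model or parameters, $H(p,\cdot)$ cannot vanish identically near such an $x$, by condition (ii) of Result 1. Each center at which the two circles agree is thus a zero of some finite order $j\ge1$, so $\partial_x^{j-1}H=0$ and $\partial_x^jH\ne0$ there. By the implicit function theorem, all such pairs $(p,x)$ are covered by countably many smooth graphs $x=\varphi(p)$. The sextuples that admit a false competitor therefore lie in countably many smooth images $(\varphi_1(p),\dots,\varphi_6(p))$ of open subsets of $\mathbb R^5$. These have measure zero in $\mathbb R^6$, as does their union over the four families.

Our formulas also show why the models are hard to separate in practice. For the Bardeen black hole, Eq.~(\ref{Lh}) gives
\begin{equation}
\Lambda=M^2w^3-3g^2w+O(g^4).
\end{equation}
Up to $O(g^4)$, its function $F$ is that of a Kerr black hole with the same $M$ and $s$ and with $\chi$ replaced by $\chi+3g^2$. This agrees with the close resemblance of the two shadows found numerically by \citet{Tsukamoto14}.

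\section{Conclusion}\label{sec5}
We have described the shadows of the black holes (\ref{metric}) by their enclosing circles. The radii depend on the mass function through a Legendre transform, and this makes the inverse problem solvable. The main results are as follows.
\begin{enumerate}
\item Five radii give the four Kerr--Newman parameters in closed form, whereas the method of \citet{KG} gives two parameters numerically.
\item The Kerr--Newman, Bardeen, Hayward, and nonsingular black holes have no exact shadow degeneracy when $a\sin\theta_O\ne0$, either within a family or between families. Almost any six bitangent circles identify the model and its parameters.
\item For nonextremal black holes any arc suffices. This extends the parameter uniqueness of \citet{Hioki26} from two Kerr parameters to four parameters and the choice of model.
\item For arbitrary admissible models, the shadow fixes $M^2a\sin\theta_O$. It does not fix $M$, $a$, or $\theta_O$ separately, because each nonextremal shadow is shared by a two-parameter family of mass functions.
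\end{enumerate}

These results concern the geometrical shadow formed by null geodesics and seen from far away. The invariant (\ref{invariant}) relies on analyticity, since a merely smooth $m(r)$ can be changed slightly at large radii without changing the shadow. Uniqueness also does not imply good conditioning. The error estimates of Appendix~\ref{appB} deteriorate as the shadow becomes circular, and we do not claim that present EHT data can resolve four parameters. It would be interesting to extend the method to observers at finite distance and to photon rings of finite order.

\appendix
\section{Analytic Form of the Degenerate Mass Functions}\label{appA}
Fix a nonextremal admissible black hole, and let $(\tilde s,\tilde\chi)$ be close to $(s,\chi)$, with $\tilde\chi\ge0$. Put $\tilde a^2=\tilde s^2+\tilde\chi$, $\lambda=\tilde s/s$, and $n=\lambda+(1-\lambda)\mu$. Keeping $y$ and $F$ fixed in Eqs.~(\ref{reconstruct}) and (\ref{legendre}), and using $d\tilde\mu/d\mu=\lambda/n^2$, we obtain
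\begin{gather}
\tilde\mu=\frac{\mu}{n},\qquad \tilde\ell=\tilde\chi\tilde\mu+\frac{\lambda^2(\ell-\chi\mu)}{n^2},\\
\tilde r^2=-\frac{d\tilde\ell}{d\tilde\mu}=\lambda(r^2+\chi)-\tilde\chi+\frac{2\lambda(1-\lambda)(\ell-\chi\mu)}{n},\qquad
\tilde m=\frac{\tilde\ell+\tilde\mu\tilde r^2}{2\tilde r}.
\end{gather}
We must check that this defines an admissible black hole.

Let $q=1/r$ range over $[0,q_1]$, where $q_1$ exceeds $1/r_+$ by so little that $m$ is analytic and $r^5\Delta_{uuu}<0$ on the whole interval. (The value of $r^5\Delta_{uuu}$ at $q=0$ is $-3M/4$.) The functions $\mu/q$ and $q\ell$ are analytic there. Hence $q^2\tilde r^2$, $\tilde\mu/q$, and $q\tilde\ell$ are jointly analytic in $(q,\lambda,\tilde\chi)$ near $\lambda=1$, $\tilde\chi=\chi$, where $q^2\tilde r^2=1$. It follows that $\tilde q=1/\tilde r=q(q^2\tilde r^2)^{-1/2}$ is an analytic change of variable close to the identity. The function $\tilde m$ is therefore analytic in $\tilde q$. As $(\lambda,\tilde\chi)\to(1,\chi)$, it tends to $m$ in the $C^3$ norm on a fixed interval $[0,q_2]$ with $1/r_+<q_2<q_1$.

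The first zero of $q^2\Delta=1+a^2q^2-2mq$ is simple, so it persists under this perturbation, and (a) holds. As in Eq.~(\ref{G}), $-4r^5\Delta_{uuu}=(1-\vartheta)(1+\vartheta)(3+\vartheta)m$ with $\vartheta=q\,d/dq$. Its positivity on $[0,q_2]$ also persists, so (b) holds.

Finally, $d\tilde\ell=-\tilde r^2d\tilde\mu$ implies $d(2\tilde r\tilde m)=\tilde\mu\,d(\tilde r^2)$. Thus $\tilde\mu$ and $\tilde\ell$ are indeed the functions (\ref{mu}) and (\ref{ell}) of $\tilde m$. By construction $\tilde F=F$, so the shadows are congruent by Result 1. The new mass is $\tilde M=M/\sqrt\lambda$.

\section{Enclosing Circles for Noisy Data}\label{appB}
Let the observed figure $S'$ be any compact set within Hausdorff distance $\epsilon$ of the true shadow $S$. It need not be smooth, convex, or symmetric. By Eq.~(\ref{rho}) and the triangle inequality, the enclosing radii of $S'$ and $S$ about any common center differ by at most $\epsilon$.

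The axis can be estimated to the same order. Choose any line such that reflection in it moves $S'$ by at most $2\epsilon$ in Hausdorff distance; the true axis is one such line. Composing this reflection with the reflection in the true axis gives a rotation by an angle $\psi$ followed by a translation $\mathbf t$. This motion moves $S$ by at most $4\epsilon$. The oriented axis and the longest chord are intrinsic, so $S$ has no nontrivial orientation-preserving symmetry. By compactness, $\psi$ and $\mathbf t$ therefore tend to zero with $\epsilon$. The support function $B(\varphi)$ of $S$ obeys
\begin{equation}
\left|B(\varphi-\psi)+\mathbf t\cdot(\cos\varphi,\sin\varphi)-B(\varphi)\right|\le4\epsilon .
\end{equation}
As $S$ is not a disk, some Fourier coefficient $B_j$ with $j\ge2$ is nonzero. The bound $|B_j|\,|e^{-ij\psi}-1|\le4\epsilon$ gives $\psi=O(\epsilon)$, and the first Fourier coefficient then gives $\mathbf t=O(\epsilon)$. For small $\epsilon$ the orientation is also found correctly, because the longest chord of $S$ is unique and inequality (\ref{orient}) is strict. All measured radii thus have errors $O(\epsilon)$.

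For a Kerr--Newman black hole and five fixed distinct centers in $I$, the quantities $x_*$ and $b_j$ are smooth functions of the radii, so their errors are $O(\epsilon)$. We take for $y_2$ the median of the real parts of the roots of the fitted cubic. If $\theta_O<\pi/2$, the roots of Eq.~(\ref{cubic}) are simple, and $M$, $a$, $Q^2$, and $\theta_O$ have errors $O(\epsilon)$. If $\theta_O=\pi/2$, the middle root is double for $Q\ne0$ and triple for $Q=0$. The errors in $M$, $s$, $Q^2$, and $\chi$ are then $O(\epsilon^{1/2})$ and $O(\epsilon^{1/3})$, respectively. The constants in these estimates depend on the black hole and on the centers.

The five-point sums can also be replaced by ordinary integrals, which use a whole range of circles. If $L_4$ is the fourth Legendre polynomial rescaled to a compact interval $J\subset I$, its orthogonality to cubics gives
\begin{equation}
x_*=\frac{\int_Jx\,\rho^2L_4\,dx}{\int_J\rho^2L_4\,dx}.
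\end{equation}
The denominator is $b_0\int_JX^{-1}L_4\,dx$, which is positive by Rodrigues' formula and four integrations by parts. The $b_j$ follow by projecting $X\rho^2$ onto cubic polynomials on $J$, and Eq.~(\ref{inverse}) applies unchanged.

\end{document}
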